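\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\rto}{\dashrightarrow}

\begin{document}

\title{$K3$ surfaces, towers of Galois covers and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a complex projective $K3$ surface acts on the holomorphic $2$-form by a root of unity. Which numbers appear for rational self-maps? We answer this question, up to a rational factor, for the compositions of Galois covers of square degree, when the transcendental lattice has rank at least $4$. In particular, such maps realize complex multiplication by non-solvable fields of degree $10$. We also determine which $K3$ surfaces have, up to isogeny, infinitely many iterated Galois quotients; the least possible Picard number is $12$. Both results come from a dichotomy for chains of $p$-adic lattices.
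\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface, with transcendental lattice $T_X$ and Picard number $\rho_X$, and let $f : X \rto X$ be a dominant rational map. Suppose that ${\rm deg}(f) = n^2$ for an integer $n \geqslant 1$; this can always be achieved by replacing $f$ with $f \circ f$. Then $f^*/n$ is a Hodge isometry of $T_X \otimes \Q$, and we denote by $C_f$ its characteristic polynomial. By \cite{Z}, it is a power of an irreducible polynomial of $\Q[x]$, and its roots have absolute value $1$.

If $f$ is an automorphism, then $C_f$ is a power of a cyclotomic polynomial. Bayer-Fluckiger proved that every $\Phi_m^s$ of degree at most $20$, with $m \geqslant 3$, is obtained in this way (\cite{B}, Proposition 1). To go beyond roots of unity one needs maps that are not invertible. This is part of a question of Shafarevich \cite{Sh}: which rational Hodge isometries between $K3$ surfaces come from rational maps?

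We study the maps considered by Nikulin in \cite{N3}. A dominant rational map between $K3$ surfaces is {\it Galois} if the extension of function fields is Galois, and a {\it tower} is a composition of Galois maps. A polynomial $g$ is {\it symmetric} if $g(x) = x^{{\rm deg}(g)} g(x^{-1})$.

\medskip
Let $C \in \Q[x]$ be a power of a monic irreducible polynomial with roots of absolute value $1$, and assume that $r = {\rm deg}(C) \geqslant 4$. Let $\Sigma$ be the set of primes dividing the denominator of some coefficient of $C$. By Kronecker's theorem, $\Sigma = \varnothing$ is the cyclotomic case.

\medskip
\noindent
{\bf Theorem 1.} {\it Suppose that $\Sigma \neq \varnothing$. There is a projective $K3$ surface $X$ with a tower $f : X \rto X$ such that $C_f = C$ if and only if $\Sigma \subset \{2,3\}$ and the two conditions below are fulfilled.

\smallskip
{\rm (i)} If $2 \in \Sigma$, then either $r \leqslant 8$, or $r = 10$ and $-C(1)C(-1)$ is a square in $\Q_2$.

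\smallskip
{\rm (ii)} If $3 \in \Sigma$, then one of the following holds:

$\bullet$ $r = 4$, and $C(1)C(-1)$ is not a square in $\Q_3$;

$\bullet$ $r = 6$, $-C(1)C(-1)$ is a square in $\Q_3$, and $C$ is the product in $\Q_3[x]$ of two linear factors and of symmetric irreducible factors.}

\medskip
\noindent
{\bf Example.} The polynomial $x^{10} + x^8 + x^6 + \frac12 x^5 + x^4 + x^2 + 1$ occurs (see Example \ref{ten}). This gives a self-map of a $K3$ surface of Picard number $12$ that multiplies the $2$-form by an algebraic integer of degree $10$, not expressible by radicals.

\medskip
The classical self-maps come from multiplication on genus one fibrations, or from endomorphisms of abelian surfaces; in the second case ${\rm rank}(T_X) \leqslant 5$. Van Geemen and Sch\"utt \cite{vGS} use isogenies of elliptic fibrations to realize real and complex multiplication by quadratic fields.

\medskip
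We next consider maps between different surfaces. Two $K3$ surfaces are {\it isogenous} if their transcendental lattices are Hodge isometric over $\Q$. Inose \cite{I} answered the question of Shafarevich in Picard number $20$, and Nikulin \cite{N3} treated transcendental rank at most $5$, allowing inverses of maps as well. For towers, the threshold is the following.

\medskip
\noindent
{\bf Theorem 2.} {\it Let $X$ be a projective $K3$ surface with $r = {\rm rank}(T_X) \geqslant 5$, and let $w$ be the Witt index of $T_X \otimes \Q_2$.

\smallskip
{\rm (i)} If $r - w \leqslant 5$, then $X$ is isogenous to a $K3$ surface $X'$ with the following property. For every projective $K3$ surface $Y$ such that the lattices $T_Y$ and $T_{X'}$ are isomorphic, every Hodge isometry $T_Y \otimes \Z[\frac12] \to T_{X'} \otimes \Z[\frac12]$ is equal to $2^{-k} f^*$ for some $k$ and some tower $f : X' \rto Y$. The periods of the surfaces $Y$ dominated in this way are dense in a connected component of the period domain of $T_{X'}$, which has dimension $r-2$.

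\smallskip
{\rm (ii)} If $r - w \geqslant 6$, then up to isomorphism only finitely many $K3$ surfaces $Y$ admit a tower $X \rto Y$.}

\medskip
We are in case (i) if $15 \leqslant \rho_X \leqslant 17$, and in case (ii) if $\rho_X \leqslant 11$; both cases occur for $\rho_X = 12, 13, 14$. Camere and Garbagnati \cite{CG} construct arbitrarily long towers in Picard number $9$. This agrees with (ii), since their initial surface varies with the length.

\medskip
The two theorems rest on a local statement. Let $U$ be the hyperbolic plane. We write $L(c)$ for a lattice or a quadratic space $L$ with its form multiplied by $c$, and $L^\sharp$ for the dual of a lattice. Set
$$M_2 = U^3 \oplus E_8(-2), \quad M_3 = U \oplus U(3)^2 \oplus A_2(-1)^2, \quad M_5 = U \oplus U(5)^2.$$
Let $D = \langle 1,1,3,3 \rangle$ be the anisotropic quadratic space of dimension $4$ over $\Q_3$, and define quadratic spaces $W_p$ over $\Q_p$ by
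$$W_2 = U^5, \qquad W_3 = U \oplus D, \qquad W_5 = U.$$
Let $p \in \{2,3,5\}$, set $M = M_p \otimes \Z_p$, and let $V$ be a non-degenerate quadratic space over $\Q_p$.

\medskip
\noindent
{\bf Definition.} A {\it chain of length $k$} is a sequence of lattices $L_0 \subset \dots \subset L_k$ of $V$ such that, for each $i < k$, there is an isometric embedding $V(p^i) \to M \otimes \Q_p$ for which $L_i = V \cap M$ and $L_{i+1} = V \cap M^\sharp$.

\medskip
\noindent
{\bf Theorem 3.} {\it {\rm (i)} Suppose that $V$ is isotropic and embeds in $W_p$. Then $V$ contains an even lattice $L$, having $U$ as an orthogonal summand, such that for every $t \in {\rm O}(V)$ there is a chain of some even length $2k$ from $L$ to $p^{-k} t(L)$.

\smallskip
{\rm (ii)} Suppose that $V$ does not embed in $W_p$, and fix a lattice $L_0$. The chains that start at $L_0$, of all lengths $k$, give only finitely many lattices $p^{\lfloor k/2 \rfloor} L_k$.}

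\medskip
Our obstructions concern towers only, and I do not know the answer to the following question.

\medskip
\noindent
{\bf Question.} {\it Is there a dominant rational map $f : X \rto X$ with $\rho_X \leqslant 11$ such that $C_f \notin \Z[x]$?}

\medskip
For the related problem of the self-maps of a very general $K3$ surface, see \cite{D}, \cite{Ch} and \cite{JS}, Problem 8.

\medskip
The geometric input, which is due to Nikulin, is collected in \S \ref{K3}. The two parts of Theorem 3 are proved in \S \ref{moving} and \S \ref{bounded}. We pass from chains to towers in \S \ref{global}, and construct isometries with characteristic polynomial $C$ in \S \ref{isometries}. The last two sections contain the proofs of Theorems 1 and 2.

\section{$K3$ surfaces}\label{K3}

All $K3$ surfaces are complex and projective; see \cite{H} for the Torelli theorem and the surjectivity of the period map. We denote by $S_X$ the Picard lattice of $X$, and by $\Lambda$ the even unimodular lattice of signature $(3,19)$.

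A dominant rational map $f : X \rto Y$ induces a morphism of Hodge structures $f^* : T_Y \to T_X$. It is bijective over $\Q$, multiplies the form by ${\rm deg}(f)$, and is compatible with composition. If $f$ is Galois with group $G$, then $G$ acts on $X$ by symplectic automorphisms, and $Y$ is the minimal resolution of $X/G$.

\begin{lemma}\label{primes} If ${\rm rank}(T_X) \geqslant 4$, then every tower $X \rto Y$ is a composition of isomorphisms and of Galois maps of degree $2$, $3$ or $5$.
\end{lemma}

\noindent
{\bf Proof.} The rank is constant along the tower, so we may consider a single Galois map, with group $G$. The lattice $H^2(X,\Z)^G$ has three positive directions. It contains $T_X$, so it has at least two negative ones, and its rank is at least $5$. The primes dividing $|G|$ are at most $7$, and the invariant lattices of $\Z/7\Z$ and of the alternating group ${\mathfrak A}_5$ have rank $4$ (see \cite{N1}, \cite{Mu}). By Mukai's classification \cite{Mu}, a non-solvable symplectic group contains one of these two groups. Hence $G$ is solvable, and its composition factors have order $2$, $3$ or $5$. \qed

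\begin{lemma}\label{torelli} Suppose that ${\rm rank}(T_X) \leqslant 10$, and let $\psi : T_Y \to T_X$ be a Hodge isometry. Then $\psi$ or $-\psi$ is induced by an isomorphism $X \to Y$. If $T_X^\sharp/T_X$ can be generated by $9$ elements, then both are.
\end{lemma}

\noindent
{\bf Proof.} By \cite{N2}, Theorem 1.14.4, the isometry $\psi$ extends to the second cohomology groups. After composing with an element of the Weyl group, and possibly with $-1$, we can apply the Torelli theorem. Under the additional hypothesis, $S_X$ contains $U$ (\cite{N2}, Corollary 1.13.5). Then $X$ has an elliptic fibration with a section, and the inversion on the fibres acts as $-1$ on $T_X$. \qed

\medskip
For $p \in \{2,3,5\}$, the invariant lattice of a symplectic automorphism of order $p$ is isomorphic to $M_p$. Its orthogonal complement is negative definite and has no vector of square $-2$ (see \cite{N1}, \cite{Mo}, \cite{GS}). The next result is contained in Nikulin's work \cite{N1}, \cite{N3}; we include the argument.

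\begin{prop}\label{step} Let $p \in \{2,3,5\}$.

{\rm (i)} If $\pi : X \rto Y$ is Galois of degree $p$, then there is a primitive embedding $T_X \to M_p$ such that
\begin{equation}\label{quotient}
p^{-1} \pi^*(T_Y) = (T_X \otimes \Q) \cap M_p^\sharp.
\end{equation}

{\rm (ii)} If ${\rm rank}(T_X) \leqslant 10$, then for every primitive embedding $T_X \to M_p$ there is a Galois map $\pi : X \rto Y$ of degree $p$ satisfying \eqref{quotient}.
\end{prop}

\noindent
{\bf Proof.} (i) Let $g$ generate the Galois group, and embed $T_X$ in $H^2(X,\Z)^g = M_p$. The automorphism $g$ has $\nu = 24/(p+1)$ fixed points. The exceptional curves of $Y$ span a lattice $K \simeq A_{p-1}(-1)^\nu$, which has index $p$ in its primitive closure (see \cite{N1}). Hence $|{\rm det}(K^\perp)| = p^{\nu-2}$.

A homology class of $X$ is represented by a cycle avoiding the fixed points, so we have a map $\pi_* : H^2(X,\Z) \to K^\perp$. It satisfies $\pi^* \pi_* = 1 + g + \dots + g^{p-1}$. Thus $p^{-1}\pi^*\pi_*$ is the orthogonal projection to $M_p \otimes \Q$, and its image is $M_p^\sharp$ because $H^2(X,\Z)$ is unimodular. Since $\pi^*$ multiplies the form of $K^\perp$ by $p$, the map $p^{-1}\pi^*$ identifies the image of $\pi_*$ with $M_p^\sharp(p)$. This lattice has the same rank as $K^\perp$, and its determinant has absolute value $2^6$, $3^4$ or $5^2$, that is, $p^{\nu-2}$. Hence $\pi_*$ is onto $K^\perp$. As $T_Y$ is primitive in $K^\perp$, we obtain \eqref{quotient}.

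\medskip
(ii) Let $g \in {\rm O}(\Lambda)$ be induced by some symplectic automorphism of order $p$, so that $T_X \subset M_p = \Lambda^g$. There is a marked $K3$ surface $X'$ whose transcendental lattice is this copy of $T_X$, with the same Hodge structure. The lattice $S_{X'} \cap M_p$ has a positive direction, and no root of $S_{X'}$ is orthogonal to it, since such a root would lie in $M_p^\perp$. It therefore contains a positive vector that is orthogonal to no root of $S_{X'}$. Changing the marking by the Weyl group and a sign, we may assume that this vector is ample. Then $g$ comes from a symplectic automorphism of $X'$. By Lemma \ref{torelli}, the identification of $T_{X'}$ with $T_X$ is induced, up to sign, by an isomorphism. We conclude by the proof of (i). \qed

\begin{notation} Let $f : X \rto Y$ be a dominant rational map of degree $d$. We set $T(f) = d^{-1} f^*(T_Y)$. This is a lattice in $T_X \otimes \Q$; with its form multiplied by $d$, it is Hodge isometric to $T_Y$.
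\end{notation}

Over $\Z_p$ we have
\begin{equation}\label{local}
M_p \otimes \Z_p \simeq U \oplus U(p)^2 \oplus N_p,
\end{equation}
where $N_2 = U^2 \oplus U(2)^2$, $N_3 = \langle 1,1,3,3 \rangle$ and $N_5 = 0$. Note that $N_p^\sharp(p) \simeq N_p$ and that $W_p \simeq (U \oplus N_p) \otimes \Q_p$. Note also that multiplying the form by a $p$-adic unit does not change the isomorphism class of $M_p \otimes \Z_p$.

\begin{lemma}\label{tower gives chain} Suppose that ${\rm rank}(T_X) \geqslant 4$, and let $f : X \rto Y$ be a tower of degree $d$. For $p \in \{2,3,5\}$, there is a chain of length $v_p(d)$ from $T_X \otimes \Z_p$ to $T(f) \otimes \Z_p$. For the other primes $p$, these two lattices are equal and $p$ does not divide $d$.
\end{lemma}

\noindent
{\bf Proof.} Factor $f$ as in Lemma \ref{primes}, and apply Proposition \ref{step} (i) to each factor. A factor of degree $p$ gives one step of the chain. A factor of degree prime to $p$ leaves the completion at $p$ unchanged, and multiplies the form by a $p$-adic unit. \qed

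\section{Chains and orthogonal groups}\label{moving}

In this section and the next one, $p \in \{2,3,5\}$ and $V$ is a non-degenerate quadratic space over $\Q_p$, with bilinear form $b$. We set $q(x) = b(x,x)/2$; a lattice is {\it even} if $q$ takes integral values on it.

\medskip
\noindent
{\bf Proof of Theorem 3 (i).} Write $V = (\Q_p e \oplus \Q_p e') \oplus V_0$, where $q(e) = q(e') = 0$ and $b(e,e') = 1$. By Witt cancellation, $V_0$ embeds in $N_p \otimes \Q_p$. Set
$$B_0 = V_0 \cap N_p, \qquad B_1 = V_0 \cap N_p^\sharp, \qquad B_{i+2} = p^{-1} B_i.$$
Since $N_p^\sharp(p) \simeq N_p$, there is for each $i$ an embedding $V_0(p^i) \to N_p \otimes \Q_p$ for which $B_i = V_0 \cap N_p$ and $B_{i+1} = V_0 \cap N_p^\sharp$.

Let $H_0, \dots, H_4$ be the lattices with respective bases
$$(e,\ e'), \quad (e,\ e'), \quad (p^{-1}e,\ e'), \quad (p^{-2}e,\ e'), \quad (p^{-3}e,\ p^{-1}e').$$
Let $(x,x')$ and $(y,y')$ be standard bases of $U$ and $U(p)$. For $i = 0,1,2,3$, we embed the plane $\Q_p e \oplus \Q_p e'$, with the form $p^i b$, in $(U \oplus U(p)) \otimes \Q_p$ as follows:
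$$\begin{array}{lll}
i = 0: \quad & e \mapsto x, & e' \mapsto x', \\
i = 1: & e \mapsto px + y, & e' \mapsto x', \\
i = 2: & p^{-1}e \mapsto px + y, \quad & e' \mapsto x', \\
i = 3: & p^{-2}e \mapsto y, & e' \mapsto y'.
\end{array}$$
The dual of $U \oplus U(p)$ has basis $x, x', p^{-1}y, p^{-1}y'$. In each case the plane meets $U \oplus U(p)$ in $H_i$, and meets its dual in $H_{i+1}$. By \eqref{local}, the lattices $L_i = H_i \oplus B_i$ form a chain of length $4$. Set $L = L_0$. We have $L_4 = p^{-2}\gamma(L)$, where $\gamma \in {\rm O}(V)$ is the identity on $V_0$ and
$$\gamma(e) = p^{-1}e, \qquad \gamma(e') = pe'.$$

Let $\Gamma$ be the set of $t \in {\rm O}(V)$ such that, for some $k \geqslant 0$, there is a chain of length $2k$ from $L$ to $p^{-k}t(L)$. The map $p^{-k}t$ is an isometry from $V(p^i)$ to $V(p^{i+2k})$. Hence a chain for $t$ can be continued by the image under $p^{-k}t$ of a chain for $t'$, and this gives a chain for $tt'$. So $\Gamma$ is closed under multiplication. It contains $\gamma$ and ${\rm O}(L)$. In particular, it contains the exchange $\sigma$ of $e$ and $e'$, and therefore $\gamma^{-1} = \sigma\gamma\sigma$. It remains to show that the group $\Gamma_0$ generated by ${\rm O}(L)$ and $\gamma$ is ${\rm O}(V)$. This is a standard argument with Eichler transformations.

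The group $\Gamma_0$ contains the orthogonal group of the plane $\Q_p e \oplus \Q_p e'$. For $v \in V_0$, set
$$E_v(z) = z + b(z,e)v - b(z,v)e - q(v)b(z,e)e.$$
If $v \in B_0$, then $E_v \in {\rm O}(L)$. As $\gamma E_v \gamma^{-1} = E_{v/p}$, we have $E_v \in \Gamma_0$ for all $v \in V_0$.

Let $z = \alpha e + \beta e' + z_0$ be a non-zero vector, with $z_0 \in V_0$. If $\beta \neq 0$, then $E_{-z_0/\beta}(z)$ lies in the plane. If $\alpha \neq 0$, we reduce to this case by applying $\sigma$. If $\alpha = \beta = 0$, we first apply some $E_v$ with $b(z_0,v) \neq 0$. Thus $\Gamma_0$ moves every vector into the plane, and every reflection of $V$ is conjugate under $\Gamma_0$ to a reflection of the plane. Since reflections generate ${\rm O}(V)$, we have $\Gamma_0 = {\rm O}(V)$. \qed

\section{Bounded chains}\label{bounded}

We now prove Theorem 3 (ii). We attach to each lattice of a chain a non-negative integer that never increases. As long as this integer is constant, the chain stays close to a fixed lattice, up to scaling.

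\begin{notation} We denote by $w(V)$ the Witt index of $V$. If $L$ is an even $\Z_p$-lattice, let $j(L)$ be the largest integer $j$ such that $L$ contains $U^j$. By Hensel's lemma, it is also the largest $j$ such that the quadratic form $q$ on $L/pL$ contains $j$ orthogonal hyperbolic planes.
\end{notation}

An anisotropic space of dimension $a$ embeds in $U^m$ if and only if $a \leqslant m$. By Witt cancellation,
\begin{equation}\label{embeds}
V \text{ embeds in } U^m \iff {\rm dim}(V) - w(V) \leqslant m.
\end{equation}

\begin{defn} A {\it pair} in $V$ consists of two lattices $L \subset L' \subset p^{-1}L$ such that $L$ and $L'(p)$ are even and $b(L,L') \subset \Z_p$. Pairs are ordered by inclusion of both members.
\end{defn}

The following three facts are immediate from the definitions.

\smallskip
(a) In a chain, $(L_i, L_{i+1})$ is a pair in $V(p^i)$.

(b) $(L,L')$ is a pair in $V$ if and only if $(L',p^{-1}L)$ is a pair in $V(p)$.

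(c) If $(K,L')$ and $(L,L')$ are pairs, then so is $(K + L, L')$.

\begin{lemma}\label{pair} Let $(L,L')$ be a pair. Then $j(L) + j(L'(p)) \leqslant w(V)$. If equality holds, then the set of pairs containing $(L,L')$ has a greatest element.
\end{lemma}

\noindent
{\bf Proof.} Choose $H \subset L$ with $H \simeq U^{j(L)}$. As $b(H,L') \subset \Z_p$, the lattice $H$ is an orthogonal summand of $L'$. The form $pq$ vanishes modulo $p$ on $H$, so the orthogonal complement of $H$ in $L'$ contains a lattice $H'$ with $H'(p) \simeq U^{j(L'(p))}$. Let $Z$ be the orthogonal complement of $H \oplus H'$ in $V$. We obtain the inequality, with equality if and only if $Z$ is anisotropic.

Let $(K,K')$ be a pair containing $(L,L')$. The inclusions $b(K,K') \subset \Z_p$ and $pb(K',K') \subset \Z_p$ show that the orthogonal projection along $Z$ maps $K$ into $H \oplus pH'$, and $K'$ into $H \oplus H'$. These lattices are contained in $K$ and $K'$ respectively. Hence
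$$K = H \oplus pH' \oplus (K \cap Z), \qquad K' = H \oplus H' \oplus (K' \cap Z).$$

Suppose that $Z$ is anisotropic. For $x, y \in Z$ we have
$$2v_p(b(x,y)) \geqslant v_p(q(x)) + v_p(q(y)).$$
This is clear if $x$ and $y$ are proportional. Otherwise, the quadratic polynomial $\lambda \mapsto q(\lambda x + y)$ has no root in $\Q_p$, so its Newton polygon has a single slope. It follows that $Z_i = \{ z \in Z \mid p^i q(z) \in \Z_p \}$ is a lattice, and that $(Z_0,Z_1)$ is a pair in $Z$. Therefore $(H \oplus pH' \oplus Z_0, \ H \oplus H' \oplus Z_1)$ is a pair, and it contains $(K,K')$. \qed

\begin{lemma}\label{finite field} Let $S$ be a subspace of the quadratic space $U^h \otimes {\bf F}_p$, and let $j$ be the largest number of orthogonal hyperbolic planes in $S$. Then ${\rm dim}(S) \leqslant h + j$.
\end{lemma}

\noindent
{\bf Proof.} Splitting off the $j$ planes, we may assume that $j = 0$. Then every zero of $q$ in $S$ is orthogonal to $S$, so these zeros form a subspace $S_0$. There is a subspace $F$ of $U^h \otimes {\bf F}_p$, of dimension $h$, on which $q$ vanishes and such that $F \cap S_0 = 0$. Then $F \cap S = 0$, and ${\rm dim}(S) \leqslant h$. \qed

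\medskip
\noindent
{\bf Proof of Theorem 3 (ii).} We first reduce to the situation where
\begin{equation}\label{split}
M = U^h \oplus M'(p) \text{ with $M'$ even unimodular,} \qquad {\rm dim}(V) - w(V) \geqslant 2h.
\end{equation}
By \eqref{local} and \eqref{embeds}, this holds for $p = 2$ with $h = 3$, and for $p = 5$ with $h = 1$. If $p = 3$, replace $M$ by $M \oplus N_3$ and $V$ by $V \oplus D$, and add to the lattices of the chain the lattices $N_3, N_3^\sharp, 3^{-1}N_3, 3^{-1}N_3^\sharp, \dots$ of $D$. We have $\langle 1,1,1,1 \rangle \simeq U^2$ over $\Z_3$, and $V \oplus D$ does not embed in $W_3 \oplus D \simeq U^5$. Hence \eqref{split} holds with $h = 3$.

Set $r = {\rm dim}(V)$, and let $L_0 \subset \dots \subset L_k$ be a chain with $k \geqslant 1$. Set
$$j_i = j(L_i(p^i)), \qquad \delta_i = v_p({\rm det}\, L_i(p^i)), \qquad \mu_i = \delta_i + j_i.$$
These integers are non-negative. For $i < k$, let $u_i$ be the dimension of $L_i/pL_{i+1}$. This space embeds isometrically in $M/pM^\sharp = U^h \otimes {\bf F}_p$, so $u_i \leqslant h + j_i$ by Lemma \ref{finite field}. The index of $L_i$ in $L_{i+1}$ is $p^{r-u_i}$, hence
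$$\delta_{i+1} - \delta_i = r - 2(r - u_i) \leqslant 2j_i + 2h - r \leqslant 2j_i - w(V).$$
By Lemma \ref{pair}, we obtain
\begin{equation}\label{monotone}
\mu_{i+1} - \mu_i \leqslant j_i + j_{i+1} - w(V) \leqslant 0.
\end{equation}
Call the step $i$ {\it regular} if $j_i + j_{i+1} = w(V)$. By \eqref{monotone}, at most $\mu_0$ steps are not regular, and $\delta_i \leqslant \mu_0$ for all $i$.

Suppose that the steps $i$ and $i+1$ are regular. By (a), (b) and Lemma \ref{pair}, each of the pairs $(L_i, L_{i+1})$ and $(pL_{i+2}, L_{i+1})$ of $V(p^i)$ lies in a greatest pair. By (c), each of these two greatest pairs contains $(L_i + pL_{i+2}, L_{i+1})$. Hence each contains the other, and they are equal. It follows that along a run of consecutive regular steps there are lattices $K_i \supset L_i$ such that $K_i(p^i)$ is even and
$$K_i \subset K_{i+1} \subset p^{-1}K_i = K_{i+2}.$$
Comparing determinants, we see that $[K_i : L_i] \leqslant p^{\mu_0/2}$.

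Define the distance between two lattices $A$ and $B$ to be the least $m \geqslant 0$ such that $p^m A \subset B \subset p^{-m}A$, and set $\widehat L_i = p^{\lfloor i/2 \rfloor} L_i$. Along a run of regular steps, the lattices $p^{\lfloor i/2 \rfloor} K_i$ take at most two values, at distance at most $1$. Hence the corresponding $\widehat L_i$ are at distance at most $\mu_0 + 1$ from each other. Any single step moves $\widehat L_i$ by at most $1$, and there are at most $\mu_0 + 1$ maximal runs. Therefore $\widehat L_k$ is at distance at most $(\mu_0+1)^2 + \mu_0$ from $L_0$. Only finitely many lattices have this property. \qed

\section{From chains to towers}\label{global}

In this section, $\Sigma$ is a non-empty subset of $\{2,3\}$.

\begin{defn} An even lattice $T$ of signature $(2,r-2)$ is {\it adapted to $\Sigma$} if

$\bullet$ for $p \in \Sigma$, the space $T \otimes \Q_p$ is isotropic and embeds in $W_p$, and $T \otimes \Z_p$ is a lattice $L$ as in Theorem 3 (i);

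$\bullet$ for every prime $\ell \notin \Sigma$, we have $T \otimes \Z_\ell \simeq U^j \oplus K$ with ${\rm rank}(K) \leqslant 4$.
\end{defn}

For such a lattice we have $r \leqslant 10$, and $r \leqslant 6$ if $3 \in \Sigma$. The group $T^\sharp/T$ can be generated by $8$ elements, so both parts of Lemma \ref{torelli} apply. Moreover, $T$ embeds primitively in $\Lambda$ (\cite{N2}, Theorem 1.14.4).

\begin{prop}\label{realize} Let $X$ be a $K3$ surface such that $T = T_X$ is adapted to $\Sigma$. Let $t$ be an isometry of $V = T \otimes \Q$ that preserves $T \otimes \Z_\ell$ for all $\ell \notin \Sigma$. Then there is a tower $f : X \rto Y$ of degree $n^2$, where the prime factors of $n$ lie in $\Sigma$, such that $f^*(T_Y) = n\,t(T)$.
\end{prop}

\noindent
{\bf Proof.} For each $p \in \Sigma$, choose a chain of length $2k_p$ from $T \otimes \Z_p$ to $p^{-k_p}t(T \otimes \Z_p)$. We realize these chains one after the other, one step at a time.

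Suppose that we have reached the lattice $L_i$ of the chain at $p$, by a tower $g : X \rto X'$ of degree $d$. This means that $T(g) \otimes \Z_p = L_i$, and that for $\ell \neq p$ the lattice $T(g) \otimes \Z_\ell$ is either $T \otimes \Z_\ell$ or the end of the chain at $\ell$. In both cases, $T_{X'} \otimes \Z_\ell$ is isomorphic to $T \otimes \Z_\ell$ with its form multiplied by a unit.

We claim that $T_{X'} \otimes \Z_\ell$ embeds primitively in $M_p \otimes \Z_\ell$ for all $\ell \neq p$. We have $M_p \otimes \Z_\ell \simeq U^m$, with $m = 7$ if $p = 2$ and $m = 5$ if $p = 3$; thus $r \leqslant 2m-4$. An even lattice with basis $v_1, \dots, v_a$ embeds primitively in $U^a$: if the $(x_c,x'_c)$ are standard bases of the planes, take
$$v_c \mapsto x_c + q(v_c)x'_c + \sum_{c' < c} b(v_c,v_{c'})x'_{c'}.$$
If $\ell \notin \Sigma$, this embeds $U^j \oplus K$ in a sum of $j + {\rm rank}(K) \leqslant (r+4)/2 \leqslant m$ planes. If $\ell \in \Sigma$, then $\Sigma = \{2,3\}$ and $r \leqslant 6$; since $U$ is a summand, $r - 1 \leqslant m$ planes suffice. This proves the claim.

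At $p$ we use the embedding given by the chain; this is possible because $d/p^i$ is a $p$-adic unit. There is also an embedding over ${\bf R}$, since $M_p$ has signature $(3,2m-3)$. By the Hasse--Minkowski theorem, $V(d)$ embeds in $M_p \otimes \Q$. At almost all primes this embedding is integral and primitive on $T(g)$. At the remaining primes and at $p$, it differs from the chosen local embedding by a local isometry, by Witt's theorem. Applying these isometries to the completions of $M_p$, we obtain a lattice $\widetilde M$ in the genus of $M_p$ such that $V \cap \widetilde M = T(g)$, and such that $V \cap \widetilde M^\sharp$ has completion $L_{i+1}$ at $p$. The genus of $M_p$ has a single class (\cite{N2}, Corollary 1.13.3). By Proposition \ref{step} (ii), there is a Galois map $\pi : X' \rto X''$ of degree $p$ with $T(\pi \circ g) = V \cap \widetilde M^\sharp$. This realizes the next step.

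At the end we have a tower $f$ of degree $n^2$, where $n = \prod_{p \in \Sigma} p^{k_p}$. Comparing completions gives $T(f) = n^{-1}t(T)$, as required. \qed

\section{Isometries with given characteristic polynomial}\label{isometries}

Let $C$, $r$ and $\Sigma \neq \varnothing$ be as in Theorem 1, and write $C = P^s$ with $P$ monic and irreducible. Then $P$ is symmetric, of even degree $2m$. Set $E = \Q[x]/(P)$, and let $u$ be the image of $x$. The field $E$ is a CM field with $\overline u = u^{-1}$. Its maximal real subfield is $E_0 = \Q(\tau)$, where $\tau = u + u^{-1}$; let $R$ be the minimal polynomial of $\tau$.

We use trace forms, as in \cite{GM}, \cite{Mc}, \cite{T} and \cite{B}. A hermitian form $h$ on $E^s$ gives a quadratic space with bilinear form ${\rm Tr}_{E/\Q} \circ h$, on which $u$ acts as an isometry with characteristic polynomial $C$. Let $h_0$ be the orthogonal sum of $\lfloor s/2 \rfloor$ hyperbolic hermitian planes and, if $s$ is odd, of the form $x\overline y/R'(\tau)$.

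\begin{lemma}\label{principal} The trace form of $h_0$ has Witt index at least $r/2 - 1$. For every $\ell \notin \Sigma$, its completion at $\ell$ contains an even lattice, stable by $u$, whose discriminant group can be generated by $2$ elements.
\end{lemma}

\noindent
{\bf Proof.} A hyperbolic hermitian plane has a hyperbolic trace form. It contains the sum of $\Z_\ell[u]$ and of its dual, which is even and unimodular. So it suffices to treat $x\overline y/R'(\tau)$.

By Euler's formula, ${\rm Tr}_{E_0/\Q}(\tau^i/R'(\tau))$ is $0$ for $0 \leqslant i \leqslant m-2$, and is $1$ for $i = m-1$. Hence $1, u, \dots, u^{m-2}$ span a totally isotropic subspace, and the lattice $\Z_\ell[u]$ is even. Since $P'(u) = u^{m-1}(u - u^{-1})R'(\tau)$, its dual is $(u - u^{-1})^{-1}\Z_\ell[u]$. The discriminant group is therefore a quotient of $\Z_\ell[x]/(x^2-1)$. \qed

\begin{lemma}\label{conditions} Let $p \in \Sigma \cap \{2,3\}$. The following are equivalent:

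{\rm (a)} The condition of Theorem 1 concerning $p$ holds.

{\rm (b)} Some non-degenerate subspace of $W_p$ has an isometry with characteristic polynomial $C$.

{\rm (c)} There is a non-degenerate hermitian form on $(E \otimes \Q_p)^s$ whose trace form is isotropic and embeds in $W_p$.
\end{lemma}

\noindent
{\bf Proof.} Let $(V,b)$ be any quadratic space over $\Q_p$ having an isometry $t$ with characteristic polynomial $C$. The form $b((t - t^{-1})x,y)$ is alternating, so its determinant is a square. Hence ${\rm det}(V) = C(1)C(-1)$ modulo squares. Moreover $V$ is isotropic: otherwise ${\rm O}(V)$ would be compact, and $C$ would lie in $\Z_p[x]$. It is clear that (c) implies (b).

Assume (b). If $p = 2$, then $r \leqslant 10$; and if $r = 10$, then $V = U^5$ has determinant $-1$. Let $p = 3$, so that $r$ is $4$ or $6$. If $r = 4$, then $V = U \oplus Z$, where $Z$ embeds in $D$. Thus $Z$ is an anisotropic plane, and ${\rm det}(V)$ is not a square. If $r = 6$, then $V = U \oplus D$ has determinant $-1$ and Witt index $1$. The irreducible factors of $C$ over $\Q_3$ that are not symmetric come in pairs, and they define a hyperbolic subspace of $V$. Their total degree is therefore at most $2$. It is not $0$, since the roots of a symmetric irreducible factor are units. This proves (a).

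Assume (a). If $p = 2$, take $h_0$. For $r \leqslant 8$ we conclude by Lemma \ref{principal} and \eqref{embeds}. For $r = 10$, the trace form has Witt index at least $4$ and determinant $-1$, so it is $U^5$.

If $p = 3$ and $r = 4$, take any hermitian form. Its trace form is $U \oplus Z$ with $Z$ an anisotropic plane, and every anisotropic plane embeds in $D$.

If $p = 3$ and $r = 6$, then $s = 1$. Every trace form is $U \oplus Z$, where $Z$ corresponds to the symmetric factors and has dimension $4$ and determinant $1$. So $Z$ is $U^2$ or $D$, according to its Hasse--Witt invariant. Multiplying the hermitian form by a non-norm on one symmetric factor changes this invariant (\cite{Mi}, Theorem 2.7). Hence we can achieve $Z \simeq D$. \qed

\begin{prop}\label{lattice} Suppose that $C$ satisfies the conditions of Theorem 1. Then there is a hermitian form on $E^s$ whose trace form has signature $(2,r-2)$ and contains a lattice $T$, adapted to $\Sigma$, such that $u$ preserves $T \otimes \Z_\ell$ for all $\ell \notin \Sigma$.
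\end{prop}

\noindent
{\bf Proof.} We prescribe local hermitian forms. At one real place of $E_0$ take the signature $(1,s-1)$, and at the others $(0,s)$. At $p \in \Sigma$ take the form of Lemma \ref{conditions} (c), and at $\ell \notin \Sigma$ take $h_0$. By Landherr's theorem (\cite{S}, Chap.~10, \S 6), these forms come from a global one provided that the determinant is a non-norm at an even number of places.

If this number is odd, we make one more change. By Chebotarev's theorem, there are infinitely many primes $\mathfrak l$ of $E_0$ of degree one that are inert in $E$. Choose one above an odd prime $\ell \notin \Sigma$ that does not divide the discriminant of $P$. At $\mathfrak l$ we have $h_0 \simeq \langle 1, \dots, 1 \rangle$; replace it by $\langle 1, \dots, 1, \ell \rangle$. The new trace form contains a $\Z_\ell$-lattice, stable by $u$, with discriminant group $(\Z/\ell\Z)^2$.

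We thus obtain a global form of the right signature. For each $\ell \notin \Sigma$, it contains an even $\Z_\ell$-lattice that is stable by $u$ and has a unimodular summand of rank at least $r-2$. An even unimodular $\Z_\ell$-lattice is the sum of copies of $U$ and of a lattice of rank at most $2$, so these lattices have the required shape. For almost all $\ell$, we may use instead the completions of one fixed global lattice. At $p \in \Sigma$, take the lattice of Theorem 3 (i). Let $T$ be the lattice with these completions. \qed

\section{Proof of Theorem 1}

Let $f : X \rto X$ be a tower of degree $n^2$ with $C_f = C$, and set $t = f^*/n$. The iterates of $f$ are towers, and $T(f^i) = n^{-i}t^i(T_X)$. Let $p \in \Sigma$. Some eigenvalue of $t$ is not integral at $p$, so the lattices $t^i(T_X \otimes \Z_p)$ are pairwise distinct. By Lemma \ref{tower gives chain} we have $p \in \{2,3,5\}$, and by Theorem 3 (ii) the space $T_X \otimes \Q_p$ embeds in $W_p$. Since $r \geqslant 4$, this excludes $p = 5$. Conditions (i) and (ii) now follow from Lemma \ref{conditions}.

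\medskip
Conversely, suppose that the conditions hold. Let $T$ be as in Proposition \ref{lattice}, set $V = T \otimes \Q$, and let $t$ be the multiplication by $u$. One of the eigenspaces of $t$ in $V \otimes {\bf C}$ contains a non-empty open set of vectors $\omega$ with $b(\omega,\overline\omega) > 0$. We have $b(\omega,\omega) = 0$, since $u^2 \neq 1$. A rational vector orthogonal to this eigenspace is orthogonal to all its Galois conjugates, and is therefore zero. Avoiding countably many hyperplanes, we can choose $\omega$ so that it is orthogonal to no non-zero rational vector.

Embed $T$ primitively in $\Lambda$. There is a $K3$ surface $X$ with period $\omega$. It is projective because $T^\perp$ contains a positive vector; we have $T_X = T$, and $t$ is a Hodge isometry of $T_X \otimes \Q$.

By Proposition \ref{realize}, there is a tower $f_0 : X \rto Y$ of degree $n^2$ with $f_0^*(T_Y) = n\,t(T_X)$. Then $(f_0^*)^{-1} \circ nt : T_X \to T_Y$ is a Hodge isometry. By Lemma \ref{torelli}, it is equal to $g^*$ for an isomorphism $g : Y \to X$. The tower $f = g \circ f_0$ satisfies $f^* = nt$, and hence $C_f = C$. \qed

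\begin{example}\label{ten} Let $R(y) = y^5 - 4y^3 + 3y + \frac12$, and set
$$C(x) = x^5R(x + x^{-1}) = x^{10} + x^8 + x^6 + \textstyle\frac12 x^5 + x^4 + x^2 + 1.$$
The signs of $R$ alternate at $-2, -1, -\frac12, 0, \frac32, 2$, so the roots of $C$ are non-real and have absolute value $1$. The polynomial $2y^5R(1/y)$ is Eisenstein at $2$; hence $R$ and $C$ are irreducible. Modulo $3$, the polynomial $R$ is the product of the irreducible factors $y^2+y+2$ and $y^3+2y^2+y+1$, so its Galois group is the symmetric group ${\mathfrak S}_5$. We have $\Sigma = \{2\}$, and $-C(1)C(-1) = -143/4$ is a square in $\Q_2$. By Theorem 1, there is a $K3$ surface of Picard number $12$ with a self-map $f$ such that $C_f = C$. The map constructed above is a composition of double covers.
\end{example}

\section{Proof of Theorem 2}

Set $V = T_X \otimes \Q$.

\medskip
(i) The space $V \otimes \Q_2$ is isotropic because $r \geqslant 5$, and it embeds in $W_2$ by \eqref{embeds}. Let $T \subset V$ be a lattice whose completion at $2$ is as in Theorem 3 (i), and whose other completions are maximal integral lattices. A maximal lattice is the sum of copies of $U$ and of an anisotropic lattice, and the latter has rank at most $4$. Hence $T$ is adapted to $\{2\}$. Let $X'$ be a $K3$ surface with $T_{X'} = T$, the Hodge structure being that of $V$; let $\omega$ be its period.

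Let $Y$ be as in the statement, and let $\varphi : T_Y \otimes \Z[\frac12] \to T \otimes \Z[\frac12]$ be a Hodge isometry. Since $T_Y \simeq T$, we have $\varphi(T_Y) = t(T)$ for some $t \in {\rm O}(T \otimes \Z[\frac12])$. Proposition \ref{realize} gives a tower $f_0 : X' \rto Y'$ of degree $4^k$ with $f_0^*(T_{Y'}) = 2^k\varphi(T_Y)$. By Lemma \ref{torelli}, the Hodge isometry $(f_0^*)^{-1} \circ 2^k\varphi$ is induced by an isomorphism $g : Y' \to Y$. Then $f = g \circ f_0$ satisfies $f^* = 2^k\varphi$.

For every $t \in {\rm O}(T \otimes \Z[\frac12])$, this applies to the $K3$ surface with transcendental lattice $T$ and period $t^{-1}(\omega)$. The group ${\rm Spin}(V)$ is simply connected and almost simple, and its group of $\Q_2$-points is not compact. By strong approximation (\cite{PR}, Theorem 7.12), the closure of ${\rm O}(T \otimes \Z[\frac12])$ in ${\rm O}(V \otimes {\bf R})$ contains the identity component. This group acts transitively on the component of the period domain that contains $\omega$, and the density follows.

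\medskip
(ii) The space $V \otimes \Q_2$ does not embed in $W_2$. Its anisotropic part has dimension $r - 2w \leqslant 4$, so $r - w \geqslant 6$ implies that $r \geqslant 8$. Hence $V \otimes \Q_p$ does not embed in $W_p$ for $p = 3, 5$ either.

Let $f : X \rto Y$ be a tower, and write ${\rm deg}(f) = d_0n^2$ with $d_0$ dividing $30$. By Lemma \ref{tower gives chain} and Theorem 3 (ii), the lattice $nT(f)$ belongs to a finite set of lattices of $V$ that depends only on $X$. With its form multiplied by $d_0$, it is Hodge isometric to $T_Y$. So there are finitely many possibilities for $T_Y$ up to Hodge isometry. Only finitely many projective $K3$ surfaces have a given transcendental Hodge lattice (see \cite{H}, Chap.~16, \S 3), and the theorem follows. \qed

\end{document}
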